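\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Open Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Balls minimize the first eigenvalue of the regional fractional Laplacian when $\sigma$ is close to $1/2$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
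\maketitle

\begin{abstract}
We prove the Rayleigh-Faber-Krahn inequality for the regional fractional Laplacian $(-\Delta)^\sigma_\Omega$ in every dimension $n\ge2$, provided that $\sigma>1/2$ is close to $1/2$. Balls are the only optimal sets among all measurable sets of given measure, and the inequality holds with a sharp quadratic remainder, uniformly in $\sigma$. In this range, this answers the questions of Jin, Kriventsov and Xiong on the shape, uniqueness and boundary behavior of minimizers. Since rearrangement can increase the regional energy, we instead decompose the energy along a family of random spirals. No regularity of the competing sets is needed.
\end{abstract}

\section{Introduction}

Let $n\ge2$, $\sigma\in(\frac12,1)$, and let $\Omega\subset\R^n$ be a measurable set. The regional Gagliardo energy of a function $u$ is
\[
I_{n,\sigma,\Omega}[u]:=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\ud x\ud y .
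\]
When $\Omega$ is bounded and open, this is the Dirichlet form of the censored $2\sigma$-stable process \cite{BBC}. Its generator, the regional fractional Laplacian, has first Dirichlet eigenvalue
\[
\lambda_{1,\sigma}(\Omega)=\inf\{I_{n,\sigma,\Omega}[u]:\ u\in C_c^\infty(\Omega),\ \|u\|_{L^2}=1\}.
\]

If the integration is over $\R^n\times\R^n$, the corresponding eigenvalue is smallest for balls, by the rearrangement inequality of Almgren-Lieb \cite{AL}. Sharp quantitative versions are due to Brasco-De Philippis-Velichkov \cite{BDV} for the Laplacian and to Goldman-Novaga-Ruffini \cite{GNR} for the fractional Laplacian. The regional energy behaves differently, because
\[
I_{n,\sigma,\Omega}[u]=I_{n,\sigma,\R^n}[u]-2\int_\Omega u(x)^2\int_{\R^n\setminus\Omega}\frac{\ud y}{|x-y|^{n+2\sigma}}\ud x,
\]
and rearrangement decreases both the first term and the term that is subtracted. Li-Wang \cite{LW} showed that the difference can go up. The effect of the last term on the best Sobolev constant has been studied by Frank-Jin-Xiong \cite{FJX} and Frank-Jin-Wang \cite{FJW}, and for $\sigma$ near $1/2$ by Fall-Temgoua \cite{FT}.

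The closest earlier work is that of Jin-Kriventsov-Xiong \cite{JKX}. They proved that
\begin{equation}\label{eq:JKX}
\inf\left\{\frac{I_{n,\sigma,\{u>0\}}[u]}{\|u\|_{L^2}^2}+|\{u>0\}|:\ u\in\mathring H^\sigma(\R^n),\ u\ge0,\ u\not\equiv0\right\}
\end{equation}
has a bounded minimizer with bounded support. They asked whether minimizers are continuous, whether they grow like $\mathrm{dist}^{2\sigma-1}$ from the free boundary, and, finally, whether they are radial and unique up to translations. We know of no published result that identifies the minimizers for any value of $n$ and $\sigma$.

Let $B$ be the unit ball, and let
\[
\cA(\Omega)=\inf\{|\Omega\triangle B'|/|\Omega|:\ B'\mbox{ is a ball with }|B'|=|\Omega|\}
\]
be the Fraenkel asymmetry. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge2$. There exist $\sigma_0\in(\frac12,1)$ and $c>0$, depending only on $n$, such that the following holds for $\sigma\in(\frac12,\sigma_0)$. If $\Omega\subset\R^n$ is measurable, $0<|\Omega|<\infty$, and $u\in H^\sigma(\R^n)$ vanishes outside $\Omega$, then
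\[
|\Omega|^{\frac{2\sigma}n}\,I_{n,\sigma,\Omega}[u]\ \ge\ |B|^{\frac{2\sigma}n}\lambda_{1,\sigma}(B)\,\big(1+c\,\cA(\Omega)^2\big)\,\|u\|_{L^2}^2 .
\]
In particular, $\lambda_{1,\sigma}(\Omega)\ge\lambda_{1,\sigma}(B)$ for every bounded open set with $|\Omega|=|B|$, and equality forces $\Omega$ to be a ball up to a null set.
\end{thm}

The exponent $2$ cannot be lowered, as one sees by composing the first eigenfunction of $B$ with volume preserving linear maps. By scaling, we obtain:

\begin{cor}\label{cor:min}
Let $\sigma\in(\frac12,\sigma_0)$, and let $r$ minimize $r^{-2\sigma}\lambda_{1,\sigma}(B)+r^n|B|$. The minimizers of \eqref{eq:JKX} are exactly the translates of the positive first eigenfunctions of $B_r$. In particular, they are radial, and unique up to translations and constant factors.
\end{cor}

The first eigenfunction of a ball is comparable to $\mathrm{dist}^{2\sigma-1}$ by Chen-Kim-Song \cite{CKS}, and the quotient is continuous up to the boundary by Fall \cite{Fall}. So, in this range, the questions of \cite{JKX} on continuity, growth and the boundary limit of minimizers also have positive answers.

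Let us describe the proof. Write $2\sigma=1+\va$. As $\va\to0$, the energy concentrates in a boundary layer and behaves like $\va$ times a perimeter. Hence almost optimal sets are close to a ball in measure. The difficulty is to show that they are \emph{exactly} balls. The distance to a ball may be much smaller than any function of $\va$, the layer spreads over about $1/\va$ dyadic scales, and the sets have no regularity. Every error must therefore be bounded by the square of the distance to the ball.

We achieve this by writing the energy, up to a kernel which is two orders less singular, as an average of one-dimensional energies along random spirals. Each spiral carries the same energy, for which the radial eigenfunction is an exact reference profile. This gives an inequality of Caccioppoli type. We then test the first variation with a vector field built from the set itself, and conclude by the spectral gap of the sphere.

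The decomposition along straight lines, which we also use, is due to Loss-Sloane \cite{LS}. The pattern of a Caccioppoli inequality followed by a linearization comes from the regularity theory of minimal surfaces (see \cite{Allard}), and the use of the spectral gap goes back to Fuglede \cite{Fuglede}.

The paper is organized as follows. Section \ref{sec:ineq} contains some inequalities whose dependence on $\va$ is sharp. In Section \ref{sec:ball}, we study the ball and show that almost minimizers are close to it. The spirals are constructed in Section \ref{sec:spirals}, and used in Section \ref{sec:lower} to bound the energy from below. In Section \ref{sec:height}, we study the height of the boundary over the sphere. Section \ref{sec:variation} contains the first variation and the proof of Theorem \ref{thm:main}. The last section lists what remains open.

\section{Some inequalities}\label{sec:ineq}

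Throughout, $\alpha=2\sigma=1+\va$ with $0<\va\le\frac18$, and $K(x,y)=|x-y|^{-n-\alpha}$. The constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $n$ unless indicated. In a double integral, $[f]$ is the difference of the values of $f$ at the two points. For $U\subset\R^n$ and $J\subset\R$, set
\[
\cE_U(f)=\frac12\iint_{U\times U}[f]^2K,\qquad E_J(f)=\frac12\iint_{J\times J}\frac{[f]^2}{|t-t'|^{1+\alpha}} .
\]
The associated operators are denoted by $L_U$ and $L_J$; for example, $L_Uf(x)=\mathrm{p.v.}\int_U[f]K\ud y$. Polar coordinates give
\begin{equation}\label{eq:lines}
\cE_U(f)=\int E_{\ell\cap U}(f)\ud\ell ,
\end{equation}
where $\ell=z+\R\omega$, $\omega\in\Sp^{n-1}$, $z\in\omega^\perp$ and $\mathrm d\ell=\frac12\ud\omega\ud z$. Functions in $H^\sigma$ of an interval are taken to be continuous. If $I$ is an interval and $\bar f$ is the mean of $f$ on $I$, the embedding $H^{1/2}\subset L^p$ gives
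\begin{equation}\label{eq:sob}
\|f-\bar f\|_{L^p(I)}^2\le C_p|I|^{\frac2p+\va}E_I(f),\qquad 2\le p<\infty .
\end{equation}
Let
\[
a=\frac1{\va^2}\int_0^1\frac{(1-z^\va)^2}{(1-z)^{1+\alpha}}\ud z ,
\]
so that $a\to\pi^2/3$ as $\va\to0$, and $E_{(0,l)}(t^\va)=a\va l^\va$.

\begin{lem}\label{lem:1d}
Let $I=(0,l)$, $f\in H^\sigma(I)$ and $f(0)=0$. Then, as $\va\to0$,
\[
(a-o(1))\,\va\bar f^2\le l^\va E_I(f),\qquad \va\int_If^2\lesssim l^\alpha E_I(f),\qquad \va\sup_If^2\lesssim l^\va E_I(f).
\]
\end{lem}

\begin{proof}
Let $l=1$. The function $t^\va$ is annihilated by $L_{(0,\infty)}$, as the substitution $t'\to t^2/t'$ shows (see \cite{BBC}). Hence
\begin{equation}\label{eq:g}
0\le g(t):=L_I(t^\va)=\int_1^\infty\frac{y^\va-t^\va}{(y-t)^{1+\alpha}}\ud y\lesssim\va\,(t(1-t))^{-1/4}.
\end{equation}
By density, $E_I(t^\va,f)=\int gf$ whenever $f(0)=0$. Taking $f=t^\va$ gives $\int g=a\va+O(\va^2)$. Therefore, by \eqref{eq:sob},
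\[
(a\va E_I(f))^{1/2}\ge\Big|\int gf\Big|\ge(a\va-C\va^2)|\bar f|-C\va E_I(f)^{1/2}.
\]
This is the first inequality, and the second follows from it and \eqref{eq:sob}. For the third, apply the first on $(0,t)$ to $f$ and to $f(t)-f(t-\cdot)$.
\end{proof}

\begin{lem}\label{lem:crude}
\emph{(i)} Let $0\le f\in H^\sigma(\R^n)$, and let $U$ be either $\{f>0\}$ or $\{f>0\}\setminus B_2$. If $|U|<\infty$, then $\va\int_Uf^2\lesssim|U|^{\alpha/n}\cE_U(f)$.

\emph{(ii)} Let $|\Omega|<\infty$, and suppose that some nonzero function in $H^\sigma(\R^n)$ vanishes outside $\Omega$. The infimum $\mu$ of $\cE_\Omega(f)/\|f\|_2^2$ over such functions is attained by some $f\ge0$, and $\|f\|_\infty\lesssim(\mu/\va)^{\frac n{2\alpha}}\|f\|_2$.
\end{lem}

\begin{proof}
(i) On almost every line, each component of $\ell\cap U$ has an endpoint where $f=0$. Let $I(x,\omega)$ be the component through $x$ in the direction $\omega$. By \eqref{eq:lines} and Lemma \ref{lem:1d}, $\cE_U(f)\gtrsim\va\int_Uf^2\int|I(x,\omega)|^{-\alpha}\ud\omega\ud x$. Since $\int|I(x,\omega)|^n\ud\omega\lesssim|U|$, Jensen's inequality gives the claim.

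(ii) By \cite[Lemma 5]{JKX}, $\cE_{\R^n}(f)\le C(n,\sigma)\cE_{\{f>0\}}(f)$ for $f\ge0$. So a nonnegative minimizer exists by the compact embedding into $L^2(\Omega)$. Let $f_k=(f-k)_+$. Testing the equation with $f_k$ and using (i), we get
\[
\int f_k^2\lesssim\frac\mu\va\,|\{f>k\}|^{\alpha/n}\int ff_k .
\]
For $k\ge k_0=C(\mu/\va)^{n/2\alpha}\|f\|_2$, this implies that $y(k)=\int f_k$ satisfies $y\lesssim(\mu/\va)\,k\,(-y')^{1+\alpha/n}$. Integrating from $k_0$, where $y\le\|f\|_2^2/k_0$, gives $\|f\|_\infty\lesssim k_0$.
\end{proof}

\section{The ball and almost minimizers}\label{sec:ball}

Let $\lambda=\frac12\lambda_{1,\sigma}(B)$ and $\kappa=a\,\omega_{n-1}\va$, where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. The first eigenvalue of $B$ is simple, so its positive eigenfunction $b$ is radial. We normalize it by $\int_Bb=\int_Bw$, where $w=(1-|x|^2)^\va$. We write $x=e^t\theta$ with $\theta\in\Sp^{n-1}$, and also regard $b$ as a function of $t<0$.

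\begin{lem}\label{lem:ball}
As $\va\to0$, we have $\lambda=(n+o(1))\kappa$. Moreover,
\begin{gather}
E_{(-2,0)}(b-|t|^\va)+\iint_{B\times B}[b]^2K|x-y|\lesssim\va^2,\qquad \sup_{(-2,0)}\big|b-|t|^\va\big|\lesssim\sqrt\va,\label{eq:b1}\\
\|b-1\|_{L^p(B)}+\|b-1\|_{C^2(B_{3/4})}\le C_p\va\quad(p<\infty),\label{eq:b2}
\end{gather}
and $|\nabla^jb|\lesssim(1-|x|)^{-j}$ for $j\le2$.
\end{lem}

\begin{proof}
On a chord $I=(0,l)$ of $B$ we have $w=s^\va(l-s)^\va$. For $l=1$, the product rule, \eqref{eq:g} and the bound $|[s^\va]|\le\va|[\log s]|$ give
\[
L_Iw=(1-s)^\va g(s)+s^\va g(1-s)+O\big(\va^2(s(1-s))^{-1/4}\big).
\]
By scaling, $E_I(w)=(2a+o(1))\va l^{3\va}$ and $|L_Iw|\lesssim\va l^{-1/2}(1-|x|^2)^{-1/4}$. The chord through $x$ in the direction $\omega$ has $l\ge2|\omega\cdot x|/|x|$. Integrating over lines, we obtain
\[
\cE_B(w)=(n+o(1))\kappa|B|,\qquad\|L_Bw\|_{L^2(B)}\lesssim\va .
\]
In particular $\lambda\lesssim\va$. The function $f=b-w$ has mean zero, so
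\[
\|f\|_2^2\lesssim\cE_B(f)=\int(\lambda b-L_Bw)f\lesssim\va(1+\|f\|_2)\|f\|_2 .
\]
Hence $\cE_B(f)+\|f\|_2^2\lesssim\va^2$. This gives the value of $\lambda$. It also gives the first part of \eqref{eq:b1}, which holds for $w$ by direct computation. The second part follows from Lemma \ref{lem:1d}.

Next, $b\lesssim1$ by Lemma \ref{lem:crude}, and $\tilde f=(b-1)1_B$ satisfies $\|\tilde f\|_2\lesssim\va$ and
\[
L_{\R^n}\tilde f=\lambda b+\tilde f\int_{\R^n\setminus B}K\ud y\quad\mbox{in }B .
\]
The derivative bounds follow from the standard interior estimates for the fractional Laplacian (see \cite{FR}), whose constants are uniform for $\sigma\in[\frac12,\frac9{16}]$. The $L^p$ bound then follows from \eqref{eq:sob}.
\end{proof}

For $0\le u\in H^\sigma(\R^n)$ such that $\Omega=\{u>0\}$ has finite positive measure, let
\[
Q(u)=\Big(\frac{|\Omega|}{|B|}\Big)^{\alpha/n}\frac{\cE_\Omega(u)}{\|u\|_2^2},\qquad\lambda_*=\inf Q\le\lambda .
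\]
From now on we consider \emph{admissible sequences}. These are sequences $\va_j\to0$ and $u_j$ such that, dropping the index,
\begin{equation}\label{eq:adm}
|\Omega|=|B|,\qquad\|u\|_2^2=|B|,\qquad u\lesssim1,\qquad Q(u)\le(1+o(1))\lambda .
\end{equation}
The notation $o(\cdot)$ refers to such a sequence.

\begin{lem}\label{lem:close}
Along an admissible sequence, $Q(u)=(1+o(1))\lambda$. After translations, $\|u-1_B\|_2\to0$ and $|\Omega\triangle B|\to0$.
\end{lem}

\begin{proof}
Let $M=\va^{-1/4}$. On each line with direction $\omega$, define $U_\omega=\sum\bar u_I^2\,1_I$. Here the sum is over the components $I$ of $\ell\cap\Omega$ with $|I|\le M$, and $\bar u_I$ is the mean of $u$ on $I$. Lemma \ref{lem:1d}, applied to the two halves of $I$, gives $E_I(u)\ge(2a-o(1))\va\bar u_I^2$. So
\[
\frac{a\va}2\int|\partial_\omega U_\omega|(\R^n)\ud\omega\le(1+o(1))\,\cE_\Omega(u).
\]
By \eqref{eq:sob}, and since $\int|I(x,\omega)|^n\ud\omega\lesssim1$,
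\[
\int\|U_\omega-u^2\|_1\ud\omega\lesssim(M^\alpha\va)^{1/2}+M^{-n}\to0 .
\]
Let $F$ be the mollification of $u^2$ at a scale which tends to zero slowly. Since $\int|\omega_1|\ud\omega=2\omega_{n-1}$, the last two displays give
\[
\kappa\|\nabla F\|_1\le\cE_\Omega(u)+o(\va),\qquad\|F-u^2\|_1\to0 .
\]
Put $\mu(s)=|\{F>s\}|/|B|$. Then $\int\mu=1$, and $|B|\int(\mu-1)_+\le\int_{\R^n\setminus\Omega}F\to0$. By the coarea formula and the isoperimetric inequality,
\[
1+o(1)\ge\frac{\|\nabla F\|_1}{n|B|}\ge\int\mu^{1-1/n}\ud s\ge1-o(1).
\]
This proves the first claim. Since $\mu$ is monotone and $F\lesssim1$, it also shows that $\mu\to1_{(0,1)}$ in $L^1$, and that some level set $\{F>s\}$ with $\frac13<s<\frac23$ has isoperimetric deficit $o(1)$. The squared asymmetry is bounded by a constant times this deficit \cite{FMP}. So $u^2\to1_B$ in $L^1$ after translations. Finally, $|\Omega\triangle B|=2|B\setminus\Omega|\le2\|u-1_B\|_2^2$.
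\end{proof}

\section{A family of spirals}\label{sec:spirals}

We first choose a random unit speed curve $\mathbf c:\R\to\Sp^{n-1}$. If $n=2$, it is the rotation with uniformly distributed initial point and direction. If $n\ge3$, its frame at $s=0$ is uniformly distributed in $O(n)$, and its geodesic curvature vector, in a parallel normal frame, is
\[
\sum_{j\in\mathbb Z}\psi(10s-j-U)\,\mathbf k_j .
\]
Here $0\le\psi\in C_c^\infty(0,1)$ is nonzero, $U$ is uniform in $(0,1)$, and the $\mathbf k_j$ have a common smooth density supported in a small ball about $0\in\R^{n-2}$. All these variables are independent. The law of $\mathbf c$ is invariant under $O(n)$ and under shifts of $s$, and the derivatives of $\mathbf c$ are uniformly bounded.

Next, let $v>0$ be an independent speed with density
\[
\frac{|\Sp^{n-2}|}{c_\alpha}\,\frac{v^{n-2}}{(1+v^2)^{(n+\alpha)/2}},\qquad c_\alpha=\frac{\pi^{\frac{n-1}2}\Gamma(\frac{1+\alpha}2)}{\Gamma(\frac{n+\alpha}2)}\to\omega_{n-1}.
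\]
The variable $v$ is uniformly integrable as $\va\to0$, its second moment is $O(1/\va)$, and the mean of $v^2/(1+v^2)$ is $\frac{n-1}{n+\alpha}$. Our spirals are
\[
\gamma(t)=e^t\theta(t),\qquad\theta(t)=\mathbf c(vt).
\]
We write $\mathbb P$ and $\E$ for their law and expectation multiplied by $|\Sp^{n-1}|$. Thus $\int f\ud x=\E\int f(\gamma(t))e^{nt}\ud t$. This identity remains true if we condition on an event that involves only $v$.

For $x=e^t\theta$ and $y=e^{t'}\theta'$, let $\tau=t-t'$, and let $\vartheta$ be the spherical distance between $\theta$ and $\theta'$. Let $\pi_\tau$ be the density of $(\theta(t),\theta(t'))$, and define $K_0$ by
\[
K_0\ud x\ud y=k_0\,\pi_\tau\ud t\ud t'\ud\theta\ud\theta',\qquad k_0(t,t')=c_\alpha e^{\frac{n-\alpha}2(t+t')}|\tau|^{-1-\alpha}.
\]
Then $\iint fK_0=\E\iint f(\gamma(t),\gamma(t'))k_0\ud t\ud t'$. Let $K_0^{\rm sh}$ be the part of $K_0$ which comes from the short arcs $v|\tau|\le1$.

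\begin{lem}\label{lem:kernel}
For $\frac14\le|x|,|y|\le2$ we have
\[
|\nabla^j(K-K_0)|\lesssim|x-y|^{2-j}K,\qquad j=0,1,2 .
\]
The same bounds hold for $K-K_0^{\rm sh}$ where $\vartheta\le\frac14$. Moreover $\pi_\tau\lesssim|x-y|^{1-n}$, and $\pi_\tau\gtrsim|\tau|^{1-n}$ if $\vartheta\le|\tau|\le\frac14$.
\end{lem}

\begin{proof}
Apart from the common factor $e^{(n-\alpha)(t+t')/2}$, the density of $K$ with respect to $\mathrm dt\ud t'\ud\theta\ud\theta'$ is $(2\cosh\tau-2\cos\vartheta)^{-(n+\alpha)/2}$. Substituting $s=v|\tau|$, that of $K_0$ is the density in $\theta'$ of the measure
\[
|\Sp^{n-2}|\int_0^\infty s^{n-2}(\tau^2+s^2)^{-\frac{n+\alpha}2}\,\mathrm{Law}\big(\mathbf c(s)\,\big|\,\mathbf c(0)=\theta\big)\ud s .
\]
Split this integral smoothly into a part with $s\le1$ and pieces of length $\frac1{10}$ in $s\ge\frac12$.

For $s\le1$, the distance from $\mathbf c(0)$ to $\mathbf c(s)$ is an increasing function $\vartheta=s+O(s^3)$, with uniformly bounded derivatives. By isotropy, the density for $\vartheta\le\frac14$ is the mean of
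\[
\Big(\frac s{\sin\vartheta}\Big)^{n-2}\frac{\mathrm ds}{\mathrm d\vartheta}\,(\tau^2+s^2)^{-\frac{n+\alpha}2},\qquad s=s(\vartheta).
\]
For larger $\vartheta$ it is smooth. Both this expression and the density of $K$ equal $(\tau^2+\vartheta^2)^{-(n+\alpha)/2}(1+O(|x-y|^2))$, and the expansion can be differentiated twice.

Now take a piece $(s_0,s_0+\frac1{10})$, and let $n\ge3$. Choose $j$ such that the $j$-th bump lies in $(s_0-0.45,s_0-0.15)$, and condition on everything except $\mathbf k_j$. At zero curvature, the derivative of $\mathbf c(s)$ in $s$ is the unit tangent. Its derivative in $\mathbf k_j$ is the normal frame times $\int\psi(10s'-j-U)\sin(s-s')\ud s'\gtrsim1$. Since the curvature is small, $(s,\mathbf k_j)\mapsto\mathbf c(s)$ is a diffeomorphism onto its image, with uniform bounds. So the piece contributes a density with $C^2$ norm $O(s_0^{-2-\alpha})$, which is summable. For $n=2$ the same is obvious.

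This proves the bounds on $K-K_0$ and $K-K_0^{\rm sh}$. The upper bound on $\pi_\tau$ follows from $K_0\lesssim K$, and the lower bound from the formula for short arcs.
\end{proof}

Since $K_0\lesssim K$, the restriction of $u$ to almost every spiral is in $H^\sigma$, and hence continuous, on $\{\frac14<|x|<2\}$.

\section{A bound from below}\label{sec:lower}

Consider an admissible sequence. Fix a smooth nondecreasing $\Psi$ with $\Psi'$ supported in $(\frac12,\frac32)$ and $\Psi'(1)=1$. Place the origin at a minimum point of $z\mapsto\int_\Omega\Psi(|x-z|)\ud x$. The conclusion of Lemma \ref{lem:close} still holds, and
\begin{equation}\label{eq:center}
\int_\Omega\Psi'(|x|)\frac x{|x|}\ud x=0 .
\end{equation}
Set
\[
\chi=1_\Omega-1_B,\qquad H=\int_{B_2}\big||x|-1\big|\,|\chi|\ud x,\qquad m=|\Omega\setminus B_2| .
\]
Choose $\delta\to0$ so slowly that $\delta\ge\va^{1/8}$ and $|\Omega\triangle B|^{1/n}=o(\delta^3)$. By averaging, choose $\rho\in(\frac14,\frac12)$ such that
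\begin{equation}\label{eq:rho}
\int_{B_{3/4}\setminus\Omega}\big||x|-\rho\big|^{-1/4}\ud x\lesssim|B_{3/4}\setminus\Omega| .
\end{equation}
Let $D=B_\rho$, $A=B_2\setminus D$, $t_0=\log\rho$ and $T=(t_0,\log2)$. Multiplying $u$ by a constant $1+o(1)$, we arrange that
\[
\int_Dh=0,\qquad\mbox{where }h:=(u-b)1_\Omega\mbox{ in }D .
\]

\subsection{Splitting the kernel}

Let $0\le\phi(\tau)\le1$ be smooth and even, equal to $1$ for $|\tau|\le r_0/2$ and to $0$ for $|\tau|\ge r_0$. On $B_2\times B_2$ we write $K=K_D+K_\times+K_A+R$, where
\begin{gather*}
K_D=K1_{D\times D},\qquad K_\times=\phi K1_{(D\times A)\cup(A\times D)},\qquad K_A=\phi K_01_{A\times A},\\
R=(1-\phi)K(1-1_{D\times D})+\phi\,(K-K_0)1_{A\times A}.
\end{gather*}
The first term of $R$ is nonnegative. For $r_0\le\frac1{20}$, it is bounded below on $B_{1/5}\times A$ and on $D\times(B_2\setminus B_{e^{-1/2}})$, independently of $r_0$. The second term has integral $O(r_0^{1/2})$ in each variable, by Lemma \ref{lem:kernel}. We fix $r_0=r_0(n)\le\frac1{20}$ so small that
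\begin{equation}\label{eq:coercive}
q(x):=\int_BR(x,y)\ud y\ge c\ \mbox{ in }B_2,\qquad\iint_{B\times B}[f]^2R\ge c\int_Bf^2\ \mbox{ if }\int_Df=0 .
\end{equation}
The second inequality holds equally for functions on any measure space which projects onto $(B,\mathrm dx)$.

For each piece $K_*$, write $\cE[K_*](u)$ for the corresponding energy on $\Omega\cap B_2$, and $\cE[K_*](b)$ for that on $B$. Let $g_*=\mathrm{p.v.}\int_B[b]K_*\ud y$. By \eqref{eq:b2}, $g_\times$ and $g_R$ are $O(\va)$ in $L^2$. Also
\begin{equation}\label{eq:sum}
g_D+g_\times+g_A+g_R=\lambda b,\qquad\mbox{so that }\|g_A\|_2\lesssim\va .
\end{equation}
Let $k=\phi k_0$, and let $E^k$ denote one-dimensional energies with kernel $k$. By \eqref{eq:b1}, uniformly in $0<l\le|t_0|$,
\begin{equation}\label{eq:layer}
E^k_{(-l,0)}(b)=\kappa\,(l^\va+o(1)).
\end{equation}

\subsection{The deviation from the ball}

Along a spiral we write $u(t)=u(\gamma(t))$ and $J=\{t\in T:u(t)>0\}$. Then $\cE[K_A](u)=\E E^k_J(u)$. A spiral is \emph{exceptional} if
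\[
|\{t\in T:|t|>\delta/2,\ \gamma(t)\in\Omega\triangle B\}|\ge\delta/4 .
\]
It is \emph{good} if it is not exceptional and $u>0$ on $[t_0,-\delta]$. Otherwise it is \emph{bad}.

On a good spiral, let $\xi\in(-\delta,\delta)$ be the first zero of $u$. On a bad spiral, let $\xi=0$. Fix a smooth $\zeta$ with $\zeta=0$ for $t\le-0.4$ and $\zeta=1$ for $t\ge-0.3$. Define
\[
\Phi(t)=t+\xi\zeta(t),\qquad h(t)=\big(u(\Phi(t))-b(t)\big)1_{\{u(\Phi(t))>0\}}\quad\mbox{for }t_0<t<0 .
\]
On a good spiral, $h\in H^\sigma(t_0,0)$ and $h(0)=0$. On every spiral, $h=(u-b)1_\Omega$ for $t\le-0.4$. The points of $J\cap(\xi,\infty)$ are called \emph{outer}. Let
\[
Z_\gamma=J\triangle(t_0,\xi),\qquad\cZ=\E|Z_\gamma|+|D\setminus\Omega|,\qquad\cN=\int_Dh^2+\E\int h^2\ud t .
\]
Note that $\cZ\to0$. Define
\[
\cD_\gamma=\cD_\gamma'+\int h^2+\int_{\rm outer}(u-1)^2,\qquad
\cD'_\gamma=\begin{cases}E^k_{(t_0,0)}(h)+E^k_J(u)-E^k_{(t_0,\xi)}(u),&\gamma\mbox{ good},\\ E^k_J(u)+\va,&\gamma\mbox{ bad}.\end{cases}
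\]
On a good spiral, $E_{(t_0,0)}(h)\lesssim\cD_\gamma$.

A chord $I$ of $D$ is \emph{rich} if $\int_I(1-u)^2\le\eta_0|I|$, where $\eta_0=\eta_0(n)$ is small. Otherwise it is \emph{poor}. Let $\mu$ be the measure of the set of lines whose chord is rich and contains a zero of $u$. Finally, let
\[
\cD=\E\cD_\gamma+\int_Dh^2+\va\mu+\iint_{(\Omega\cap B_2)\times(\Omega\setminus B_2)}[u]^2K .
\]

\begin{lem}\label{lem:Z}
\emph{(i)} We have $\sum_I\min(|I|,\va)\lesssim\cD_\gamma$. The sum is over the outer components of $J$ if $\gamma$ is good, and over all components if $\gamma$ is bad.

\emph{(ii)} $\mathbb P(\gamma\mbox{ is exceptional})=o(H)$, and $\cZ=o(H+\cD/\va)$.

\emph{(iii)} $\E\xi^2\lesssim H+\cZ$ and $\E\xi=-m+O(H+\cZ)$. The same holds after conditioning on $v\le v_0$, with constants depending on $v_0$.
\end{lem}

\begin{proof}
(i) If $J=T$, the spiral is bad and there is nothing to prove. Otherwise each component has an endpoint where $u=0$. Take the adjacent subinterval of length $l=\min(|I|,\va)$. On it, either $\int(u-1)^2\ge l/4$, or $\int u^2\ge l/4$. In the second case its energy is at least $c\va$, by Lemma \ref{lem:1d}.

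(ii) Let $S=(\Omega\triangle B)\cap A\cap\{|t|>\delta/2\}$, so that $|S|\lesssim H/\delta$. By Chebyshev's inequality and Lemma \ref{lem:kernel}, the exceptional spirals have measure at most
\[
C\delta^{-2}\iint_{S\times S}|x-y|^{1-n}\lesssim\delta^{-2}|S|^{1+1/n}=o(H).
\]
On the other spirals $|Z_\gamma|\le3\delta$. Hence $|Z_\gamma|\lesssim\delta\cD_\gamma/\va$, by (i) if $\gamma$ is good, and because $\cD_\gamma\ge\va$ if it is bad.

It remains to estimate $S'=D\setminus\Omega$. The chords through a point $x\in D$ which are shorter than $r$ form a set of directions of measure $O(r)$. Also $\int_D(1-u)^2|x-y|^{1-n}\ud y\to0$ uniformly in $x$. So the poor chords through $x$ form a set of directions of measure $o(1)$, uniformly in $x$. Hence
\[
|S'|\lesssim\int_{\rm rich}|S'\cap\ell|\ud\ell\lesssim\mu^{1/2}\Big(\iint_{S'\times S'}|x-y|^{1-n}\Big)^{1/2}\lesssim\mu^{1/2}|S'|^{\frac12+\frac1{2n}} .
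\]
Therefore $|S'|=o(\mu)$.

(iii) Outside $Z_\gamma$ we have $\chi(\gamma(t))=1_{t<\xi}-1_{t<0}$. Insert this in the definition of $H$ and in the identity $\int_{B_2}\chi=-m$.
\end{proof}

In the rest of this section, $\Err$ denotes any quantity with
\[
|\Err|\le C\va H+C(\va H\cD)^{1/2}+o(\cD+\va m).
\]
By Lemma \ref{lem:Z}, the quantities $\va\cZ$, $\va\E\xi^2$, $(\va\cD\,\E\xi^2)^{1/2}$ and $o(\va)\E\xi$ are of this type. So are $\va^2\mathbb P(\mbox{bad})$ and $\va\,\E1_{\rm bad}\|h\|_2$, because $\cD_\gamma\ge\va+\|h\|_2^2$ on bad spirals. We write
\[
\langle f\rangle=\int_Df\ud x+\E\int_{t_0}^0fe^{nt}\ud t .
\]

\begin{lem}\label{lem:R}
We have
\[
\cE[R](u)\ge\cE[R](b)+2\langle g_Rh\rangle+c\Big(\cN+\E\int_{\rm outer}(u-1)^2\Big)+\Err .
\]
\end{lem}

\begin{proof}
Let $v_0=v_0(n)$ be large. A prime on $\E$, $\langle\cdot\rangle$ or $\cN$ means that we condition on $v\le v_0$, keeping the total mass $|\Sp^{n-1}|$. Let $\mathsf X$ be the union of $D$ and the set of pairs $(\gamma,t)$ with $t_0<t<0$, equipped with the measure $\langle\cdot\rangle'$.

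A point of $\mathsf X$ has an original position $x=\gamma(t)$, which is distributed by Lebesgue measure on $B$. It also has a displaced position $\tilde x=\gamma(\Phi(t))$, whose distribution has bounded density. On $D$ both are the point itself. Let $\tilde R$ be $R(\tilde x,\tilde y)$ times the Jacobians $e^{n(\Phi(t)-t)}\Phi'(t)$ of the two points. We have $u(\tilde x)=b+h$, except at the \emph{holes}, where $u(\tilde x)=0$ and $h=0$.

\emph{Step 1: the displacement.} We claim that
\begin{equation}\label{eq:shift}
\iint_{\mathsf X\times\mathsf X}[b+h]^2\tilde R=\iint_{\mathsf X\times\mathsf X}[b+h]^2R+\Err .
\end{equation}
For a pair of points, let $s=|\xi|+|\xi'|$, counting only points with $t>-0.4$. Call the pair \emph{near} if $|x-y|\le C_1s$, where $C_1$ is large compared with $v_0$. For the other pairs, Lemma \ref{lem:kernel} and Taylor's formula give
\[
\tilde R-R=R_1+O(s^2K),\qquad|R_1|+|\tilde R-R|\lesssim s|x-y|K,
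\]
where $R_1$ is the term linear in $(\xi,\xi')$. Integrating $[b]^2R_1$ over all pairs, the tangential derivatives drop out by symmetry. The result is a constant times $\E'\xi$, and the constant is $O(\va^2)$ by \eqref{eq:b1}. Also $\iint[b]^2s^2K\lesssim\va\E'\xi^2$, and $|R|+|R_1|\lesssim s^2K$ on near pairs.

To bound $\iint_{\rm near}[b]^2|\tilde R|$, we may assume by symmetry that $|\xi'|\le|\xi|$. Fix the first point, and apply H\"older's inequality in the second with exponents $\frac{2n}{2n-1}$ and $2n$. Since $|\tilde R|\lesssim|\tilde x-\tilde y|^{2-n-\alpha}$ and $|\tilde x-\tilde y|\lesssim|\xi|$, the inner integral is at most
\[
C|\xi|^{2-\alpha}\Big(\frac1{|\xi|}\int_{\{t'<0,\ |t'-t|\le C|\xi|\}}|b(t)-b(t')|^{4n}\ud t'\Big)^{\frac1{2n}} .
\]
By \eqref{eq:sob} on intervals of length comparable to $|\xi|$, the integral of this in $t$ is $O(\xi^2E_{(-2,0)}(b))=O(\va\xi^2)$. Thus
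\begin{equation}\label{eq:near}
\iint_{\rm near}[b]^2(|R|+|\tilde R|)\lesssim\va\E'\xi^2,\qquad\iint[b]^2(\tilde R-R)=\Err .
\end{equation}
The kernels $|R|$, $|\tilde R|$ and $|x-y|^2K$ have bounded integrals in each variable. So the Cauchy-Schwarz inequality, used separately on near pairs and on the others, gives
\[
\iint|[b][h]|\,|\tilde R-R|\lesssim(\va\cN\,\E'\xi^2)^{1/2}.
\]
Finally, $|\tilde R-R|$ has integral $o(1)$ in each variable, since $s\le2\delta$. Hence $\iint[h]^2|\tilde R-R|=o(\cN)$, and \eqref{eq:shift} follows.

\emph{Step 2: holes and outer points.} These have measure $O(\cZ)=o(1)$. So the integral of the kernel over them is uniformly $o(1)$. By \eqref{eq:b2} and H\"older's inequality, its integrals against $|b-1|$ and $(b-1)^2$ are uniformly $O(\va)$ and $O(\va^2)$. Holes occur only in $D$ and on bad spirals. Removing them therefore changes \eqref{eq:shift} by
\[
O\big(\va^2\mathbb P(\mbox{bad})+\va^2\cZ\big)+o(\cN)=\Err .
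\]
For an outer point $x$, expand $(u(x)-u(y))^2$ in terms of $u(x)-1$ and $u(y)-1$. The same bounds and Schur's test show that the pairs containing an outer point contribute $P'+\Err$ to $\cE[R](u)$. Here
\[
P=\E\int_{\rm outer}q\,(u-1)^2e^{nt}\ud t ,
\]
and $P'$ is defined with $\E'$. We obtain
\begin{equation}\label{eq:R1}
\cE[R](u)=\cE[R](b)+2\langle g_Rh\rangle'+\frac12\iint_{\mathsf X\times\mathsf X}[h]^2R+P'+\Err .
\end{equation}

\emph{Step 3: passing to all spirals.} Apply Steps 1 and 2 with the second point undisplaced and with $h=0$ there. This gives
\begin{equation}\label{eq:R2}
\int_{\Omega\cap B_2}\int_B(u(x)-b(y))^2R\ud y\ud x=2\cE[R](b)+2\langle g_Rh\rangle'+\langle qh^2\rangle'+P'+\Err .
\end{equation}
The inner integral depends only on $|x|$ and $u(x)$. So here we may keep the values of $u$ along each spiral, but place them on the ray through $\theta(0)$. No bound on $v$ is then needed, and \eqref{eq:R2} also holds without the primes. Comparing the two versions, \eqref{eq:R1} becomes
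\[
\cE[R](u)=\cE[R](b)+2\langle g_Rh\rangle+\frac12\iint_{\mathsf X\times\mathsf X}[h]^2R+\langle qh^2\rangle-\langle qh^2\rangle'+P+\Err .
\]
By \eqref{eq:coercive}, the double integral is at least $c\cN'$, and
\[
\langle qh^2\rangle-\langle qh^2\rangle'\ge c\,\E1_{v>v_0}\int h^2-C\,\mathbb P(v>v_0)\,\cN' .
\]
These constants do not depend on $v_0$. Taking $v_0$ large proves the lemma.
\end{proof}

\begin{prop}\label{prop:cacc}
Along an admissible sequence, for small $\va$,
\[
\cE_\Omega(u)-\lambda\int u^2\ \ge\ c\,(\cD+\va m)-C\va H .
\]
\end{prop}

\begin{proof}
Since $m\to0$, Lemma \ref{lem:crude} gives $\cE_{\Omega\setminus B_2}(u)\ge\lambda\int_{\Omega\setminus B_2}u^2$. The interaction of $\Omega\setminus B_2$ with $\Omega\cap B_2$ is the last term of $\cD$. It remains to treat $K_D$, $K_\times$ and $K_A$.

\emph{Step 1: the kernel $K_D$.} Let $I$ be a chord of $D$. By \eqref{eq:b2}, $E_I(b)\lesssim\va^2|I|$ and $|L_Ib|\lesssim\va\,\mathrm{dist}(\cdot,\partial I)^{-1/4}$. Put
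\[
\Gamma_I=E_{I\cap\Omega}(u)-E_I(b)-2\int_IhL_Ib .
\]
If $u$ has no zero in $I$, then $\Gamma_I=E_I(h)\ge0$. If $u$ has a zero and $I$ is rich, Lemma \ref{lem:1d} on each component gives $E_{I\cap\Omega}(u)\ge c\va$. The other two terms are $O(\va\sqrt{\eta_0}+\va^2)$, so $\Gamma_I\ge c\va$ for small $\eta_0$. If $I$ is poor, then
\[
\Gamma_I\ge-C\va|I|^{3/4}\ge-C\va|I|^{-1/4}\int_I(h^2+1_{D\setminus\Omega}).
\]
The mean of $|I|^{-1/4}$ over the chords through any point is bounded. Integrating over lines, and using $u^2\le(b+h)^2$, we get
\[
\cE[K_D](u)-\lambda\int_Du^2\ge\cE[K_D](b)-\lambda\int_Db^2+2\int_D(g_D-\lambda b)h+c\va\mu+\Err .
\]

\emph{Step 2: the kernel $K_\times$.} On its support, $u=b+h$ in $\Omega$ and $|[b]|\lesssim\va|x-y|$. Use $[u]^2\ge[b]^2+2[b][h]$ on $\Omega\times\Omega$. Restoring the pairs with a point outside $\Omega$ costs at most $C\va$ times the left side of \eqref{eq:rho}, which is $O(\va\cZ)$. So
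\[
\cE[K_\times](u)\ge\cE[K_\times](b)+2\langle g_\times h\rangle+\Err .
\]

\emph{Step 3: good spirals.} Define
\[
\Gamma_\gamma=E^k_J(u)-E^k_{(t_0,0)}(b)-\lambda\int_Ju^2e^{nt}\ud t+\lambda\int_{t_0}^0b^2e^{nt}\ud t-2\int_{t_0}^0(g_A-\lambda b)he^{nt}\ud t .
\]
On $(t_0,\xi)$, change variables by $\Phi$. The new kernel is $k+\xi\dot k+O(\xi^2|\tau|^{-1-\alpha})$. Here $|\dot k|\lesssim|\tau|^{-1-\alpha}$, and $\dot k=(n-\alpha)k$ for $t,t'>-0.3$. By \eqref{eq:layer}, $\frac12\iint[b]^2\dot k=(n-1+o(1))\kappa$. The corresponding derivative of the mass is $\int b^2(\zeta e^{nt})'\ud t=1+o(1)$. Also $E^k_{(t_0,0)}(b,h)=\int g_Ahe^{nt}\ud t$, because $h(0)=0$. Expanding $(b+h)^2$ and using $\lambda=(n+o(1))\kappa$, we find
\[
\Gamma_\gamma\ge\cD'_\gamma-\kappa'\xi-C\va(\xi^2+|Z_\gamma|)-C|\xi|(\va\cD_\gamma)^{1/2}-o(\cD_\gamma),
\]
where $\kappa'=(1+o(1))\kappa$ does not depend on $\gamma$.

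\emph{Step 4: bad spirals.} Here the last three terms of $\Gamma_\gamma$ add up to $O(\va|Z_\gamma|+\va\|h\|_2)$. If $\gamma$ is exceptional or $\cD_\gamma\ge\va^{3/4}$, we simply use
\[
E^k_J(u)-E^k_{(t_0,0)}(b)\ge\cD'_\gamma-C\va .
\]
The total loss is $o(\va H+\cD)$.

Otherwise $u$ has a zero in $[t_0,-\delta]$. By Lemma \ref{lem:Z}(i), the components of $J$ shorter than $\sqrt\va$ have total length $O(\va^{1/4})=o(\delta)$. Since $\gamma$ is not exceptional, some component $(t_1,t_2)$ of length at least $\sqrt\va$ meets $(-\delta,-\delta/2)$. We have $u(t_1)=u(t_2)=0$ and $|t_2|\le\delta$. On each half of length $\sqrt\va/2$ adjacent to an endpoint, the mean of $u$ is $1+o(1)$, because $\int_J(u-1)^2\lesssim\va^{3/4}$. So Lemma \ref{lem:1d} gives
\[
E^k_J(u)\ge(1-o(1))\,\kappa\,(1+e^{(n-\alpha)t_1})\ge(1+c)E^k_{(t_0,0)}(b).
\]
Therefore $E^k_J(u)-E^k_{(t_0,0)}(b)\ge c\cD'_\gamma$.

\emph{Step 5: conclusion.} By Steps 3 and 4 and Lemma \ref{lem:Z}(iii),
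\[
\E\Gamma_\gamma\ge c\,\E\cD'_\gamma+\kappa m+\Err .
\]
Add this to Steps 1 and 2 and Lemma \ref{lem:R}. The terms containing only $b$ add up to $\cE_B(b)-\lambda\int b^2=0$. The terms linear in $h$ cancel by \eqref{eq:sum}. What remains is $c(\cD+\va m)+\Err$, and Young's inequality finishes the proof.
\end{proof}

\section{The height function}\label{sec:height}

We are going to prove the following statement.

\begin{prop}\label{prop:no}
There is no admissible sequence with $H>0$ and $Q(u)-\lambda_*=o(\va H)$.
\end{prop}

In this section and the next, suppose that such a sequence exists. Since $\lambda_*\le\lambda$, Proposition \ref{prop:cacc} and Lemma \ref{lem:Z} give
\begin{equation}\label{eq:small}
\cD+\va m\lesssim\va H,\qquad\cN+\cZ=o(H),\qquad\E\xi^2\lesssim H .
\end{equation}
Define
\[
V(\theta)=\int_{-\delta}^\delta\chi(e^t\theta)\ud t,\qquad\bar V(\theta)=\int_{-\delta}^\delta|\chi(e^t\theta)|\ud t .
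\]
We have $\bar V^2\le4\int_{-\delta}^\delta|t||\chi|\ud t$, so $\|\bar V\|_2^2\lesssim H$. The integral of $|\chi|$ over $B_2\cap\{|t|>\delta\}$ is $O(\cZ)$. Let $\Pi$ be the projection onto the spherical harmonics of degree at most one. The volume constraint and \eqref{eq:center} then give
\begin{equation}\label{eq:low}
\|\Pi V\|_2\lesssim H=o(\sqrt H).
\end{equation}
Fix a small $\eta\in(0,\frac14)$, and put $d=e^{-2\eta/\va}$. From now on $o(\cdot)$ may depend on $\eta$, but $c$ and $C$ do not.

\begin{lem}\label{lem:V}
We have $\|V\|_2^2\ge cH$. Moreover, $\|V\circ O-V\|_2^2=o(H)$, uniformly over the rotations $O$ which move every point of $\Sp^{n-1}$ by at most $d^3$.
\end{lem}

\begin{proof}
We use the following consequence of the lower bound on $\pi_\tau$. Let $(\theta,\theta')$ be a random pair with uniform marginals, at distance at most $l$, where $l$ is small. Let $\theta''$ be uniform in the cap of radius $l$ about $\theta$. If $2l\le|\tau|\le4l$, then the laws of $(\theta,\theta'')$ and $(\theta',\theta'')$ are both bounded by $C\pi_\tau$. Thus two nearby points can be compared through a third one, using two spirals.

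\emph{Step 1.} Let $z(t)=\mathbb P(t\in Z_\gamma)$, so that $\int z\le\cZ$. If a spiral is outside $\Omega$ at time $t$ and inside $\Omega$ at a later time $t'$, then $t$ or $t'$ belongs to $Z_\gamma$. Take $t'=t+4l$, and pass through the height $t+2l$. For any pair as above, we get
\begin{equation}\label{eq:cone}
\mathrm{Prob}\big(e^t\theta\notin\Omega,\ e^{t'}\theta'\in\Omega\big)\lesssim z(t)+z(t+2l)+z(t').
\end{equation}
Let $\nu>0$ be small, and let $\E^\nu$ denote conditioning on $v\le\nu$. Apply \eqref{eq:cone} to $\theta(t)$ and $\theta(0)$ with $l=\nu|t|$. This shows that for $|t|\le\delta$,
\[
\chi\big(e^{t+4\nu|t|}\theta(0)\big)\le\chi(\gamma(t))\le\chi\big(e^{t-4\nu|t|}\theta(0)\big),
\]
except on a set of $(\gamma,t)$ of measure $O(\cZ)$. Integrate in $t$. Since $\int_{-\delta}^\delta\chi(\gamma(t))\ud t=\xi+O(|Z_\gamma|)$, and all errors are bounded, we obtain
\begin{equation}\label{eq:link}
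\E^\nu\big(\xi-V(\theta(0))\big)^2\le C\nu^2H+C_\nu\cZ .
\end{equation}
On the other hand, $H\le C\,\E^\nu\xi^2+C_\nu\cZ$. Taking $\nu$ small proves the first claim.

\emph{Step 2.} Let $0\le G\le1$ be smooth, with $G=0$ on $[0,1-\eta]$ and $G=1$ on $[1-\eta/2,\infty)$. Let $\beta(t)=G(b(t))$, extended by zero for $t\ge0$. By Lemma \ref{lem:ball}, $\beta=0$ for $t\ge-d$, $\beta=1$ on $[-1,-0.05]$, and $|\beta''|\le C_\eta d^{-2}$. Let $f=G(u)-\beta(\log|x|)$. For $|t|\le0.2$, on every spiral,
\[
f(\gamma(t))=\beta(t-\xi)-\beta(t)+r(t),\qquad\E\int r^2\le C_\eta(\cN+\cZ)=o(H).
\]
This has two consequences. First,
\[
\E\Big(\xi-\int_{-0.1}^{0.1}f(\gamma(t))\ud t\Big)^2=o(H).
\]
Second, for $\tau=2d^3$,
\[
\E\int_{-0.1}^{0.1}|f(\gamma(t+\tau))-f(\gamma(t))|^2\ud t\le C_\eta\tau^2d^{-4}\E\xi^2+o(H)=o(H).
\]
Compare $x$ and $Ox$ through a point at height $t+\tau$. The second estimate gives $\int_{|t|\le0.1}|f\circ O-f|^2=o(H)$. By the first, $\E(\xi_{O\gamma}-\xi_\gamma)^2=o(H)$. Now \eqref{eq:link} gives
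\[
\|V\circ O-V\|_2^2\le C\nu^2H+o(H)
\]
for every fixed small $\nu$. This is the second claim.
\end{proof}

\section{The first variation and the proof of Theorem \ref{thm:main}}\label{sec:variation}

Let $V_*$ be the average of $V\circ O$ against a smooth bump on $SO(n)$, at scale $d^3$, supported on the rotations of Lemma \ref{lem:V}. Let $\varphi$ be the solution of
\[
-\Delta_{\Sp^{n-1}}\varphi-(n-1)\varphi=V_*-\Pi V_*,\qquad\Pi\varphi=0 .
\]
Since $|V|\le\delta$, elliptic estimates on the sphere give
\[
\|\varphi\|_{H^2}\lesssim\sqrt H,\qquad\|\varphi\|_{C^1}\lesssim\delta,\qquad\|\varphi\|_{C^3}\le d^{-C}\sqrt H .
\]
By Lemma \ref{lem:V} and \eqref{eq:low},
\begin{equation}\label{eq:gap}
\int_{\Sp^{n-1}}V\,\big(-\Delta\varphi-(n-1)\varphi\big)\ge cH .
\end{equation}
Let $\mathfrak m=|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|$ and $p_\gamma=\sup_{t\in T}(|\varphi|+|\nabla\varphi|)(\theta(t))$. The inequality $\sup F^2\lesssim\int F^2+\int|FF'|$ shows that
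\begin{equation}\label{eq:p}
p_\gamma\lesssim\delta,\qquad\E[p_\gamma^2\,|\,v]\lesssim(1+v)H .
\end{equation}

Take $X=\zeta_1(t)\varphi(\theta)x$, where $\zeta_1$ is a cutoff supported in $|t|<0.1$ and equal to $1$ for $|t|\le0.05$. Let $u_s=u\circ(\mathrm{id}+sX)^{-1}$. The derivative of $Q(u_s)$ at $s=0$ is $\mathcal S/\|u\|_2^2$, where
\begin{gather*}
\mathcal S=\frac12\iint_{\Omega\times\Omega}[u]^2K\cJ-Q(u)\int_\Omega\Big(u^2-\frac\alpha n\frac{\|u\|_2^2}{|B|}\Big)\dv X,\\
\cJ=\dv X(x)+\dv X(y)-(n+\alpha)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.
\end{gather*}
Write $K=K_1+K_2$ with $K_1=\phi_1(\tau)\phi_1(\vartheta)K$. Here $\phi_1$ is a fixed cutoff, equal to $1$ near $0$. Its support is so small that $\phi=1$ and $K_0^{\rm sh}\asymp K$ on the relevant part of the support of $K_1$.

\begin{lem}\label{lem:stat}
We have $\mathcal S=o(\va H)$.
\end{lem}

\begin{proof}
Let $\mathcal I=|DX(x)|+|DX(y)|+|X(x)-X(y)|/|x-y|$, so that $\mathcal I\lesssim\delta$. On short arcs of a spiral, $\mathcal I\lesssim p_\gamma$. Also $E^k_J(u)\lesssim\va+\cD_\gamma$. By \eqref{eq:small} and \eqref{eq:p},
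\[
\iint[u]^2K_1\mathcal I^2\lesssim\E(\va p_\gamma^2+\delta^2\cD_\gamma)\lesssim\va H .
\]
The kernel $K_2$ is bounded where $\mathcal I\ne0$, and $\int_J(u-1)^2\lesssim\va^2+\cD_\gamma$. So its contribution, including the pairs with a point outside $B_2$, is $O(\va^2H+\delta^2\cD)$. Moreover $\int|DX|^2\lesssim H$. Changing variables and using Taylor's formula, we conclude that
\[
\lambda_*\le Q(u_s)=Q(u)+s\mathcal S/\|u\|_2^2+O(s^2\va H),\qquad|s|\le1 .
\]
Since $Q(u)-\lambda_*=o(\va H)$, the lemma follows by letting $|s|\to0$ slowly.
\end{proof}

\begin{lem}\label{lem:lin}
We have
\[
\mathcal S=\kappa\int_{\Sp^{n-1}}V\,\big(-\Delta\varphi-(n-1)\varphi\big)+O(\sqrt\eta\,\va H)+o(\va H).
\]
\end{lem}

\begin{proof}
We use repeatedly that a rotation invariant linear functional of $\varphi$ vanishes, because $\varphi$ has mean zero.

\emph{Step 1: the mass term and $K_2$.} Here we use only the spirals with $v\le v_0$. On each of them,
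\[
\int_J(u^2-1)\dv X\,e^{nt}\ud t=\int_{t_0}^0(b^2-1)\dv X\,e^{nt}\ud t+O\big(p_\gamma(\va|\xi|+\|h\|_2+|Z_\gamma|)\big).
\]
The first term on the right has mean zero, and the mean of the second is $o(H)$. Also $\int_\Omega\dv X=\int\chi\dv X=n\int V\varphi+o(H)$. Since $Q(u)=(n+o(1))\kappa$, the second term of $\mathcal S$ equals
\begin{equation}\label{eq:mass}
-n(n-1)\kappa\int V\varphi+o(\va H).
\end{equation}

The pairs with a point outside $B_2$ contribute $O(\delta\cD)$ to $\mathcal S$. By symmetry, the remaining part of $\frac12\iint[u]^2K_2\cJ$ equals $\iint[u]^2\psi(x,y)\varphi(x/|x|)$. Here $\psi$ is a rotation invariant kernel, bounded in $C^1$ and supported where $|\log|x||\le0.1$. Parametrize both points by $\mathsf X$, as in Lemma \ref{lem:R}, and write $[u]^2=[b]^2+2[b][h]+[h]^2$. The undisplaced term with $[b]^2$ vanishes. The displacement changes it by $O(\va^2H)$, by \eqref{eq:b2} and \eqref{eq:p}. The term with $[b][h]$ is $O(\va\sqrt{\cN H})$. The term with $[h]^2$, the holes and the outer points contribute $O(\delta\cD+\va^2H)$. All of these are $o(\va H)$.

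\emph{Step 2: $K_1$ along the spirals.} Let
\[
j(t,t')=\frac{K_1\cJ}{K_0^{\rm sh}}(\gamma(t),\gamma(t'))\,1_{\{v|\tau|\le1\}},\qquad j_s(t,t')=e^{(n-\alpha)s}j(t+s,t'+s),\quad|s|\le\delta .
\]
Then $\iint[u]^2K_1\cJ=\E\iint_{J\times J}[u]^2kj$. With $f=\zeta_1\varphi$,
\[
\cJ=\dv X(x)+\dv X(y)-(n+\alpha)\Big(\frac{f(x)+f(y)}2+\frac{[f]\sinh\tau}{2\cosh\tau-2\cos\vartheta}\Big).
\]
On a short arc, $\vartheta\asymp v|\tau|$ and $|\partial_s\vartheta|\lesssim v\vartheta$. Writing $[f]$ as an integral along the arc, and using Lemma \ref{lem:kernel}, we get
\begin{equation}\label{eq:j}
|j_s|\lesssim p_\gamma,\qquad|\partial_sj_s|\lesssim(1+v)\int\mathfrak m(\theta(t''+s))\ud\nu_{t,t'}(t'').
\end{equation}
Here $\nu_{t,t'}$ is the average of the point masses at $t$ and $t'$ and the uniform distribution between them.

Let $d_1=d^{C_2}$, with $C_2=C_2(n)$ large. Call $(\gamma,t,t')$ \emph{deep} if $t,t'\in(-d_1,0)$ and $v\le d_1^{-1/10}$. Call the other triples with $t,t'\in(t_0,0)$ \emph{shallow}. By \eqref{eq:layer} and the uniform integrability of $v$,
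\begin{equation}\label{eq:shallow}
E^k_{(-d_1,0)}(b)=\kappa(1+O(\eta)+o(1)),\qquad\E\iint_{\rm shallow}(1+v)[b]^2k\lesssim(\eta+o(1))\va .
\end{equation}
On deep triples, Taylor's formula and the $C^3$ bound on $\varphi$ give $j_s=j^0(s)+O(d_1^{1/2}\sqrt H)$, and the same holds for the derivatives in $s$. Here, with $\varphi(s)=\varphi(\theta(s))$,
\[
j^0(s)=e^{(n-\alpha)s}\Big((n-\alpha)\varphi(s)-(n+\alpha)\frac{\varphi'(s)}{1+v^2}\Big).
\]

Put $\cG(s)=\frac12\iint_{(t_0,0)^2}[b]^2kj_s$. Then $|\cG|\lesssim\va\delta$ and $\E\cG(0)=0$. On the support of $j_s$, the map $\Phi$ is the translation by $\xi$. Therefore
\[
\frac12\iint_{J\times J}[u]^2kj=\cG(\xi)+1_{\rm good}\iint[b][h]kj_\xi+O(\delta\cD_\gamma).
\]
The mean of the last term is $o(\va H)$.

\emph{Step 3: the term linear in $h$.} By the Cauchy-Schwarz inequality, \eqref{eq:p} and \eqref{eq:shallow}, the shallow triples contribute at most
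\[
C\cD^{1/2}\big((\eta+o(1))\va H\big)^{1/2}\lesssim(\sqrt\eta+o(1))\va H .
\]
On deep triples we may replace $j_\xi$ by the constant $j^0(\xi)$, which is $O(p_\gamma)$. The integral of $[b][h]k$ over the deep pairs is the integral over all pairs minus that over the shallow ones. The shallow part is estimated as before. The integral over all pairs is $2\int g_Ahe^{nt}\ud t=O(\va\|h\|_2)$ by \eqref{eq:sum}, and contributes $O(\va\sqrt{\cN H})=o(\va H)$.

\emph{Step 4: the geometric term.} We have
\[
\cG(\xi)-\cG(0)=\int_{-\delta}^\delta(1_{s<\xi}-1_{s<0})\,\cG'(s)\ud s .
\]
We claim that $1_{s<\xi}-1_{s<0}$ can be replaced by $\chi(\gamma(s))$, at a cost $o(\va H)$ in the mean. The error is a sum of integrals of $\cG'$ over the components in Lemma \ref{lem:Z}(i), intersected with $(-\delta,\delta)$. On a bad spiral there is also a term $O(\va\delta)=O(\delta\cD_\gamma)$.

There are $O(\cD_\gamma/\va)$ components of length at least $\va$, and each contributes $O(\va\delta)$. The shorter ones have total length $O(\cD_\gamma)$. By \eqref{eq:j} and $\E v^2\lesssim1/\va$,
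\[
\E\int_{-\delta}^\delta|\cG'|^2\ud s\lesssim\va\delta H .
\]
So the shorter components contribute $O(\cD^{1/2}(\va\delta H)^{1/2})$ in the mean. This proves the claim. Hence
\[
\E\cG(\xi)=\int_{\Sp^{n-1}}\int_{-\delta}^\delta\chi(e^s\theta)\,\E[\cG'(s)\,|\,\theta(s)=\theta]\ud s\ud\theta+o(\va H),
\]
where the conditional expectation is the usual probabilistic one.

Consider first the shallow part of $\cG'$. By \eqref{eq:j} and stationarity, its conditional expectation is bounded by a function of $\theta$ which does not depend on $s$. This function is a weighted, rotation invariant average of $\mathfrak m$. By \eqref{eq:shallow}, its $L^2$ norm is $O((\eta+o(1))\va\sqrt H)$. Since $\|\bar V\|_2\lesssim\sqrt H$, the contribution is $O((\eta+o(1))\va H)$.

For the deep part we use isotropy. Given $\theta(s)=\theta$ and $v$, the mean of $\varphi'(s)$ is zero, and that of $\varphi''(s)$ is $v^2\Delta\varphi/(n-1)$. The mean of $v^2/(1+v^2)$ is $\frac{n-1}{n+\alpha}$. So
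\[
\E[(j^0)'(s)\,|\,\theta(s)=\theta]=e^{(n-\alpha)s}\big((n-\alpha)^2\varphi-\Delta\varphi\big).
\]
The restriction $v\le d_1^{-1/10}$ changes the coefficients by $o(1)$. Using \eqref{eq:shallow} again, we obtain
\[
\E\cG(\xi)=\kappa\int V\big((n-1)^2\varphi-\Delta\varphi\big)+O(\eta\va H)+o(\va H).
\]
Adding \eqref{eq:mass} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no}]
By \eqref{eq:gap} and Lemma \ref{lem:lin}, $\mathcal S\ge(c-C\sqrt\eta-o(1))\va H$. For small $\eta$, this contradicts Lemma \ref{lem:stat}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $u$ is the minimizer given by Lemma \ref{lem:crude}(ii), and that $(|\Omega|/|B|)^{\alpha/n}\cE_\Omega(u)\le2\lambda\|u\|_2^2$. Let $\Omega'=\{u>0\}\subset\Omega$. Then
\[
\Big(\frac{|\Omega|}{|B|}\Big)^{\alpha/n}\frac{\cE_\Omega(u)}{\|u\|_2^2}\ge\Big(\frac{|\Omega|}{|\Omega'|}\Big)^{\alpha/n}Q(u),\qquad\cA(\Omega)\le\cA(\Omega')+2\Big(1-\frac{|\Omega'|}{|\Omega|}\Big).
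\]
After scaling so that $|\Omega'|=\|u\|_2^2=|B|$, Lemma \ref{lem:crude} gives $u\lesssim1$. So it is enough to prove
\begin{equation}\label{eq:goal}
Q(u)\ge\lambda\big(1+c\,\cA(\{u>0\})^2\big)
\end{equation}
for functions satisfying the first three conditions in \eqref{eq:adm}. The same reduction shows that $\lambda_*$ is the infimum of $Q$ over such functions.

We first show that $\lambda_*=\lambda$ for small $\va$. Suppose that $\lambda_*<\lambda$ along a sequence $\va\to0$. Choose an admissible sequence with $Q(u)<\lambda$ and $Q(u)-\lambda_*=o(\lambda-Q(u))$. By Proposition \ref{prop:cacc}, $0<\lambda-Q(u)\lesssim\va H$. This contradicts Proposition \ref{prop:no}.

Now suppose that \eqref{eq:goal} fails for every choice of $\sigma_0$ and $c$. Then there is an admissible sequence with $\cA(\Omega)>0$ and $Q(u)-\lambda_*=o(\va\cA(\Omega)^2)$. We have
\[
\cA(\Omega)^2\lesssim|\Omega\triangle B|^2\lesssim H+m .
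\]
Proposition \ref{prop:cacc} gives $m\lesssim H+o(\cA(\Omega)^2)$. Hence $\cA(\Omega)^2\lesssim H$, which again contradicts Proposition \ref{prop:no}.
\end{proof}

\section{Discussion and open questions}

Theorem \ref{thm:main} does not cover the whole interval $\sigma\in(\frac12,1)$, and our argument gives no explicit value of $\sigma_0$. The decomposition along spirals is available for every $\sigma$. The smallness of $2\sigma-1$ is essential in two places. In Lemma \ref{lem:close}, it brings almost minimizers close to a ball. In Lemma \ref{lem:lin}, it identifies the linearized problem with that of the perimeter, whose kernel consists of translations. We do not have a substitute for either step when $\sigma$ is far from $1/2$.

\begin{ques}
Does Theorem \ref{thm:main} hold for all $n\ge2$ and all $\sigma\in(\frac12,1)$, with a constant $c=c(n,\sigma)$?
\end{ques}

We have also not addressed the question, raised in \cite{FJX} and recalled in \cite{JKX}, of which sets minimize the regional Sobolev constant. That problem has no volume constraint, so one would first have to select a scale before using the arguments above.

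\begin{ques}
For $\sigma$ close to $1/2$, does the ball have the smallest regional Sobolev constant among all open sets?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \textit{On the first variation of a varifold}. Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AL} F. J. Almgren Jr. and E. H. Lieb, \textit{Symmetric decreasing rearrangement is sometimes continuous}. J. Amer. Math. Soc. \textbf{2} (1989), 683--773.

\bibitem{BBC} K. Bogdan, K. Burdzy and Z.-Q. Chen, \textit{Censored stable processes}. Probab. Theory Related Fields \textbf{127} (2003), 89--152.

\bibitem{BDV} L. Brasco, G. De Philippis and B. Velichkov, \textit{Faber-Krahn inequalities in sharp quantitative form}. Duke Math. J. \textbf{164} (2015), 1777--1831.

\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, \textit{Two-sided heat kernel estimates for censored stable-like processes}. Probab. Theory Related Fields \textbf{146} (2010), 361--399.

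\bibitem{Fall} M. M. Fall, \textit{Regional fractional Laplacians: boundary regularity}. J. Differential Equations \textbf{320} (2022); arXiv:2007.04808.

\bibitem{FT} M. M. Fall and R. Y. Temgoua, \textit{Existence results for nonlocal problems governed by the regional fractional Laplacian}. NoDEA Nonlinear Differential Equations Appl. \textbf{30} (2023).

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton, \textit{Integro-Differential Elliptic Equations}. Progress in Mathematics, Birkh\"auser, 2024; arXiv:2411.12455.

\bibitem{FJW} R. L. Frank, T. Jin and W. Wang, \textit{On the sharp constants in the regional fractional Sobolev inequalities}. arXiv:2403.00357.

\bibitem{FJX} R. L. Frank, T. Jin and J. Xiong, \textit{Minimizers for the fractional Sobolev inequality on domains}. Calc. Var. Partial Differential Equations \textbf{57} (2018), Art. 43.

\bibitem{Fuglede} B. Fuglede, \textit{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}. Trans. Amer. Math. Soc. \textbf{314} (1989), 619--638.

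\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, \textit{The sharp quantitative isoperimetric inequality}. Ann. of Math. (2) \textbf{168} (2008), 941--980.

\bibitem{GNR} M. Goldman, M. Novaga and B. Ruffini, \textit{The fractional Faber-Krahn inequality in sharp quantitative form}. arXiv:2610.40232.

\bibitem{JKX} T. Jin, D. Kriventsov and J. Xiong, \textit{On a Rayleigh-Faber-Krahn inequality for the regional fractional Laplacian}. Ann. Appl. Math. \textbf{37} (2021); arXiv:2108.07967.

\bibitem{LW} D. Li and K. Wang, \textit{Symmetric radial decreasing rearrangement can increase the fractional Gagliardo norm in domains}. Commun. Contemp. Math. \textbf{21} (2019), 1850059.

\bibitem{LS} M. Loss and C. Sloane, \textit{Hardy inequalities for fractional integrals on general domains}. J. Funct. Anal. \textbf{259} (2010), 1369--1379.

\end{thebibliography}

\end{document}
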